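\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Test}{\texttt{Test-Near}}
\newcommand{\Probe}{\texttt{Probe}}
\newcommand{\Sample}{\texttt{Sample}}
\newcommand{\Sweep}{\texttt{Sweep}}
\newcommand{\Anchors}{\texttt{Find-Anchors}}
\setlist{itemsep=1pt,topsep=3pt}

\title{Adaptively testing monotonicity of halfspaces\\
takes $\Theta(\log(2+\eps^2n)/\eps^2)$ queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

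\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many adaptive queries are needed to test whether a halfspace $f\colon\cube\to\{-1,1\}$ is monotone or $\eps$-far from monotone. For every $\eps$ between $n^{-1/2}$ and a small absolute constant, the answer is $\Theta(\log(2+\eps^2n)/\eps^2)$. The algorithm has one-sided error and improves the $\tilde O(\log^{42}n/\eps^{90})$ bound of Chen, Servedio, Tan and Waingarten. The lower bound allows two-sided error. For $2^{-n}\le\eps\le n^{-1/2}$ we show that the answer is $n+1/\eps$, up to a logarithmic factor.
\end{abstract}

\section{Introduction}

A monotonicity tester queries an unknown function $f\colon\cube\to\{-1,1\}$ in order to decide whether it is monotone or $\eps$-far from monotone. The problem goes back to \cite{GGL}, whose tester makes $O(n/\eps)$ queries. Following improvements in \cite{CS,CST}, this was reduced to $\tilde O(\sqrt n/\eps^2)$ non-adaptive queries in \cite{KMS}. For general functions adaptivity cannot save much more: the adaptive lower bounds of \cite{BB,CWXa,CCC} have reached $\Omega(n^{1/2-c})$ for every $c>0$, at a constant distance that depends on $c$.

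Halfspaces, also called linear threshold functions or LTFs, are already hard for non-adaptive testers. The $\Omega(n^{1/2-c})$ non-adaptive lower bound of \cite{CDST} uses no other functions.

\paragraph{Adaptive testers for LTFs.} Belovs and Blais \cite{BB} showed that $\log n+O_\eps(1)$ adaptive queries suffice for LTFs in which every weight is at most a constant times the root-mean-square weight. Chen, Servedio, Tan and Waingarten \cite{CSTW} handled all LTFs, with $\tilde O(\log^{42}n/\eps^{90})$ queries. In the other direction, \cite{CST,CDST} imply that $\Omega(\log n)$ adaptive queries are needed for small constant $\eps$. We know of no better published bounds. They leave open the power of $\log n$, the power of $1/\eps$, and whether the two costs add or multiply. Our main result and its matching lower bound answer all three questions.

\begin{theorem}[Main]\label{thm:main}
There is an adaptive algorithm that, given $\eps\in(0,1/2)$ and black-box access to an LTF $f\colon\cube\to\{-1,1\}$, makes $O(\log(2+\eps^2n)/\eps^2)$ queries and
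\begin{itemize}
\item always accepts if $f$ is monotone;
\item rejects with probability at least $2/3$ if $f$ is $\eps$-far from monotone.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that for $n^{-1/2}\le\eps\le\eps_0$, every adaptive tester for this problem, even with two-sided error, makes $\Omega(\log(2+\eps^2n)/\eps^2)$ queries.
\end{theorem}

At $\eps=n^{-1/2}$ the bound is $\Theta(n)$. So for $\eps\le\eps_0$ these theorems cover every distance at which a sublinear tester exists. At smaller distances we have upper and lower bounds that differ by a logarithmic factor, and we leave that gap open.

\begin{theorem}\label{thm:small}
For $2^{-n}\le\eps\le\min\{n^{-1/2},\eps_0\}$, every tester makes $\Omega(n+1/\eps)$ queries, and there is a one-sided tester that makes $O(n\log n+\log(1/\eps)/\eps)$ queries.
\end{theorem}

\subsection{A high-level overview of the algorithm}

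Suppose that $f=\sign(w\cdot x-\theta)$ is $\eps$-far from monotone. We show that, after rescaling, there is a set of negative weights of Euclidean norm $1$ whose variables have influence $\Omega(\eps|w_i|)$. The algorithm aims to find an edge in each such direction $i$ with probability $\Omega(w_i^2)$. For this it needs a point at which $i$ is pivotal, and a random block of coordinates that contains $i$ and is sparse enough for $w_i$ to dominate it. Binary search inside the block then finds $i$. The right density $\delta$ of the block is unknown, so the algorithm tries each power of two, and calls it a \emph{level}. Three ideas keep the cost down.
\begin{enumerate}[label=(\roman*)]
\item At low densities pivotal points are rare. The algorithm therefore builds a chain of \emph{anchors}, points that lie closer and closer to the hyperplane, and samples near them. Each anchor is selected among $O(1/\eps^2)$ perturbations of an earlier one. A short backward search repairs mistakes, so no union bound over the levels is needed.
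\item A complete binary search at every level would cost a second logarithm. We abandon a search as soon as the current pair of points fails to stay bichromatic under two fixed random perturbations. Unless a single weight dominates the block, this happens quickly.
\item Depending on $f$, it is best to try few blocks at many points or many blocks at few points. We try every dyadic trade-off, with budgets that form a convergent series.
\end{enumerate}

\subsection{A high-level overview of the lower bound}

The hard weights are bounded non-negative noise plus sparse spikes. There are $J=\Theta(\log(2+\eps^2n))$ spike sizes, and each size carries a $\Theta(\eps^2/J)$ fraction of the squared weight. Only the no-distribution has negative spikes, and the first three moments of the two distributions agree at each size. We write the noise as a sum of four independent pieces and view a tester as a four-party protocol. A $q$-query tester reveals $O(q)$ bits about the noise. The main step shows that the effects of \emph{all} $J$ spike sizes on a coordinate together cost only a constant times the information revealed about that coordinate. The tester's advantage is therefore $O(q\eps^2/J)$.

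\subsection{Relation to previous work}

The closest work is \cite{CSTW}. From it we take the plan of passing through logarithmically many subsampling rates while staying near the hyperplane, as well as formula~\eqref{eq:dist} below. We do not regularize $f$ or estimate its Fourier coefficients. Random bisection was introduced to this problem in \cite{BB}, and a binary search that may abort appears in \cite{CWXb}. The backward search in (i) is in the spirit of noisy search with backtracking \cite{FRPU}, and (iii) resembles Levin's investment strategy \cite{Lev}. The first part of Lemma~\ref{lem:cost} is a local form of Peres's bound on the noise sensitivity of LTFs \cite{Per}. Lemma~\ref{lem:stein} uses a standard device from Stein's method \cite{Ste}, and Lemma~\ref{lem:typical} uses Hoeffding's averaging argument for $U$-statistics \cite{Hoe}.

Our lower bound combines moment matching, as in \cite{CST,CDST}, with the information-statistics method of \cite{BJKS}, which \cite{PW} applied to adaptive linear measurements. The algorithm of Theorem~\ref{thm:small} borrows the main loop of Blais's junta tester \cite{Bla}, and its analysis uses an anti-concentration argument from \cite{Ser}.

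\subsection{Organization}

Section~\ref{sec:background} sets up notation and states the results that we cite. Section~\ref{sec:structure} proves structural lemmas about LTFs, and Section~\ref{sec:tools} analyzes two subroutines. Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:small} are proved in Sections~\ref{sec:algorithm}, \ref{sec:lower} and~\ref{sec:small}.

\section{Background}\label{sec:background}

All implied constants are absolute, and $X\lesssim Y$ means $X=O(Y)$. Points are uniform in $\cube$ unless we say otherwise. We write $x^B$ for $x$ with the coordinates in $B$ flipped. To \emph{resample} $x$ on $B$ is to flip a uniformly random subset of $B$. We write $B\sim\cB(\delta)$ if $B$ contains each coordinate independently with probability $\delta$.

\subsection{LTFs and distance to monotonicity}

Let $f=\sign(S)$, where $S(x)=w\cdot x-\theta$. By perturbing $\theta$ we assume that $S$ never vanishes on the cube. Coordinate $i$ is \emph{pivotal} at $x$ if $f(x)\ne f(x^{\{i\}})$, that is, if $|S(x)-w_ix_i|<|w_i|$. In that case the edge $(x,x^{\{i\}})$ is \emph{bichromatic}, and it is \emph{anti-monotone} exactly when $w_i<0$. The influence $\Inf_i$ is the probability that $i$ is pivotal, and $\E[f\cdot w_ix_i]=|w_i|\Inf_i$.

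For $T\subseteq[n]$ let $Z_T(x)=\sum_{j\in T}w_jx_j$ and $\|w_T\|^2=\sum_{j\in T}w_j^2$. Since $\E Z_T^4\le3\|w_T\|^4$, the inequalities of H\"older and Paley--Zygmund give
\begin{equation}\label{eq:moments}
\E|Z_T|\ge\|w_T\|/\sqrt3,\qquad\Pr\big[|Z_T|\ge\|w_T\|/2\big]\ge3/16.
\end{equation}
If $T$ is the set of all coordinates with negative weight, then $\sign(S-Z_T)$ is a closest monotone function to $f$ \cite[Section 3.1]{CSTW}. Hence
\begin{equation}\label{eq:dist}
\dist(f,\textsc{Mono})=\tfrac12\Pr\big[|Z_T|>|S-Z_T|\big].
\end{equation}

\subsection{Counting weights at a given scale}

For $t>0$ define
\[
\psi^T(t)=\sum_{j\in T}\min\{w_j^2/t^2,1\},\qquad\psi=\psi^{[n]},\qquad m(t)=t^2\psi(t),
\]
and let $\psi_j=\psi(|w_j|)$. Any sum or count involving $\psi_j$ runs over the nonzero weights only. We use three simple properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\psi$ is continuous and non-increasing, and $m$ is non-decreasing.
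\item At most $v$ coordinates have $\psi_j\le v$, since the lightest of any $k$ coordinates has $\psi_j\ge k$.
\item For $B\sim\cB(\delta)$, both $\Pr[\|w_B\|\ge t]$ and $\Pr_{B,x}[|Z_B(x)|\ge t]$ are at most $\delta\psi(t)$. Indeed, both are at most $\E\min\{1,\|w_B\|^2/t^2\}\le\E\,\psi^B(t)$.
\end{enumerate}

\subsection{Useful results from prior work}

The first fact is the Kolmogorov--Rogozin inequality in Esseen's form \cite{Ess}, specialized to two-valued summands.

\begin{fact}\label{fact:KR}
Let $x\in\cube$, $T\subseteq[n]$, $u\in\R$, $t>0$, and $B\sim\cB(\delta)$ with $\delta\le1/2$. Then
$\Pr_B\big[|S(x^{B\cap T})-u|\le t\big]\lesssim(\delta\,\psi^T(t))^{-1/2}$.
\end{fact}

\begin{fact}[Median elimination \cite{EMM}]\label{fact:select}
Given $M$ coins of unknown biases, $O(M)$ tosses suffice to find, with probability at least $0.99$, a coin whose bias is within $0.1$ of the largest.
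\end{fact}

\begin{fact}[Ball \cite{Bal}; see also \cite{LPP}]\label{fact:ball}
If $V\in\R^{q\times n}$ has orthonormal rows and $\xi$ is uniform in $[0,1]^n$, then the density of $V\xi$ is at most $2^{q/2}$.
\end{fact}

\begin{fact}[Wiener's dominated ergodic theorem; see \cite{Kre}]\label{fact:wiener}
Let $\Theta$ preserve a $\sigma$-finite measure, and let $g^*=\sup_{A\ge1}\frac1A\sum_{r=0}^{A-1}|g|\circ\Theta^r$. Then $\|g^*\|_2\le2\|g\|_2$.
\end{fact}

\section{New structural results about LTFs}\label{sec:structure}

\subsection{Two probabilistic lemmas}

The first lemma lets us pass from a random point to almost every fixed point.

\begin{lemma}\label{lem:typical}
Let $I\sim\cB(\delta)$, and let $\mathcal E$ be an event determined by $I$, the bits $x_I$, and independent coins. Then $\Pr_x\big[\,|\Pr[\mathcal E\mid x]-\Pr[\mathcal E]|>\alpha\big]\le2e^{-\alpha^2/\delta}$.
\end{lemma}

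\begin{proof}
Let $g(I,x)=\Pr[\mathcal E\mid I,x]-\Pr[\mathcal E\mid I]$ and $k=\lfloor1/\delta\rfloor$. Draw disjoint sets $I_1,\dots,I_k$, each with law $\cB(\delta)$. The deviation in question is the expectation over these sets of $\frac1k\sum_lg(I_l,x)$. For fixed sets the terms are independent and centered, and each has range at most $1$. By Jensen's inequality and Hoeffding's lemma, the moment generating function of the deviation at $s$ is at most $e^{s^2/(8k)}$. The tail is therefore at most $2e^{-2\alpha^2k}\le2e^{-\alpha^2/\delta}$.
\end{proof}

We say that a statement holds for \emph{$\delta$-almost all} $x$ if it fails for at most an $O(e^{-\Omega(1/\delta)})$ fraction of the cube. Next, let $\Gamma_T(r)=\E[|Z_T|\,\one\{|Z_T|>r\}]$. By the symmetry of $Z_T$,
\begin{equation}\label{eq:gamma}
\sum_{i\in T}|w_i|\Inf_i=\E[f\,Z_T]=\E\,\Gamma_T(|S-Z_T|).
\end{equation}

\begin{lemma}\label{lem:stein}
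Let $\sigma=\|w_T\|>0$ and $\max_{j\in T}|w_j|\le t\le\sigma/2$. For every $u\in\R$,
\[
\Pr[u-t\le Z_T<u+t]\gtrsim t\,\Gamma_T(|u|)/\sigma^2.
\]
If $|u|\le\sigma/2$, the right side is $\Omega(t/\sigma)$.
\end{lemma}

\begin{proof}
Drop the subscript $T$. Let $J=[u-t,u+t)$, $\phi(z)=\int_J\one\{z>v\}\,dv$, and $Z'_j=Z-w_jx_j$. Then
\[
\frac12\int_J\Gamma(|v|)\,dv=\E[Z\phi(Z)]=\sum_{j\in T}\frac{|w_j|}2\,\E\big[\phi(Z'_j+|w_j|)-\phi(Z'_j-|w_j|)\big].
\]
The difference in brackets is at most $2|w_j|$. Since $2|w_j|\le|J|$, it vanishes unless one of $Z'_j\pm|w_j|$ lies in $J$. So the right side is at most $2\sigma^2\Pr[Z\in J]$.

Now $\Gamma$ is non-increasing and at most $\sigma$, and $\Gamma(\sigma/2)\ge\E|Z|-\sigma/2\ge\sigma/13$ by \eqref{eq:moments}. If $|u|\ge t$, half of $J$ has $|v|\le|u|$. Otherwise half of $J$ has $|v|\le t\le\sigma/2$. In both cases $\int_J\Gamma(|v|)\,dv\ge t\,\Gamma(|u|)/13$.
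\end{proof}

\subsection{Far-from-monotone LTFs have influential negative weights}

\begin{lemma}\label{lem:structure}
Let $f$ be $\eps$-far from monotone. After rescaling $(w,\theta)$, there is a set $N$ of coordinates with negative weights such that $\|w_N\|=1$ and
\begin{enumerate}[label=(\alph*)]
\item $\Inf_i\ge\eps|w_i|/2$ for all $i\in N$;
\item $\psi(1)\le C_0/\eps^2$, where $C_0$ is an absolute constant.
\end{enumerate}
Choose $a\in\{|w_i|:i\in N\}$ so that $L=\{i\in N:|w_i|\le a\}$ and $U=\{i\in N:|w_i|\ge a\}$ both have squared norm at least $1/2$. Then also
\begin{enumerate}[label=(\alph*),start=3]
\item $\Pr[|S|\le t]\gtrsim\eps t$ for $a\le t\le1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the set of all coordinates with negative weight, and let $\sigma=\|w_T\|$. Two increasing functions of $|Z_T|$ are positively correlated, so $\Gamma_T(r)\ge\E|Z_T|\cdot\Pr[|Z_T|>r]$. With \eqref{eq:moments}, \eqref{eq:dist} and \eqref{eq:gamma} this gives $\sum_{i\in T}|w_i|\Inf_i\ge\eps\sigma$. Let $N_\kappa=\{i\in T:\Inf_i\ge\kappa|w_i|\}$ and $\beta=\max_\kappa\kappa\|w_{N_\kappa}\|$. Then
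\[
\eps\sigma\le\int_0^\infty\|w_{N_\kappa}\|^2\,d\kappa\le\int_0^\infty\min\{\sigma^2,\beta^2/\kappa^2\}\,d\kappa=2\beta\sigma.
\]
Taking $N$ to be a maximizing $N_\kappa$ and rescaling proves (a).

By (a), \eqref{eq:gamma}, and Fact~\ref{fact:KR} with $\delta=1/2$ applied to $O(1+|Z_N|)$ unit intervals,
\[
\eps/2\le\E\big[|Z_N|\,\one\{|S-Z_N|<|Z_N|\}\big]\lesssim\E\big[|Z_N|(1+|Z_N|)\big]\cdot\psi^{[n]\setminus N}(1)^{-1/2}.
\]
As $\psi^N(1)\le1$, this proves (b). Finally, Lemma~\ref{lem:stein} for the set $L$, together with \eqref{eq:gamma} and (a), gives $\Pr[|S|\le t]\gtrsim t\sum_{i\in L}|w_i|\Inf_i\ge\eps t/4$.
\end{proof}

\subsection{Sampling around a point near the hyperplane}

The next lemma is a local version of parts (a) and (c). Around a typical point near the hyperplane, both bounds improve by a factor $1/\sqrt\lambda$.

\begin{lemma}\label{lem:local}
There is a constant $c_2\in(0,1/32]$ with the following property. In the setting of Lemma~\ref{lem:structure}, let $\lambda\le c_2\eps^2$ and $a\le c_2\sqrt\lambda$. For $\lambda$-almost all $x$, if $|S(x)|\le c_2\sqrt\lambda$, then $y=x^B$ with $B\sim\cB(\lambda)$ satisfies
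\[
\Pr[|S(y)|\le t]\gtrsim\eps t/\sqrt\lambda\qquad\text{and}\qquad\Pr[i\text{ is pivotal at }y]\gtrsim\eps|w_i|/\sqrt\lambda
\]
for all $t$ and $i$ such that $t$ and $|w_i|$ lie in $[a,c_2\sqrt\lambda]$.
\end{lemma}

\begin{proof}
Generate $y$ by resampling $x$ on $I\sim\cB(2\lambda)$. Put $P=I\cap L$, $Q=I\setminus L$ and $\sigma=\|w_P\|$. For now let $x$ be uniform.

The variable $\sigma^2$ has mean in $[\lambda,2\lambda]$ and variance at most $2\lambda a^2$. So by Chebyshev's inequality and Lemma~\ref{lem:stein}, with probability $\Omega(1)$,
\begin{equation}\label{eq:light}
\sqrt\lambda/2\le\sigma\le2\sqrt\lambda\qquad\text{and}\qquad|Z_P(x)|\le\sigma/8.
\end{equation}
Let $r=3\sqrt{C_0\lambda}/\eps$, which is at most $1$ for small $c_2$. Then $\psi(r)\le\psi(1)/r^2\le1/(9\lambda)$, so $|Z_Q(x)|<r$ with probability at least $7/9$ by (P3). Divide $[-r,r]$ into $M=O(1/\eps)$ cells of length at most $\sqrt\lambda/16$. Given $Q$, call a cell \emph{popular} if $Z_Q$ of a uniform point lies in it with probability at least $1/(4M)$. Then $Z_Q(x)$ lies in a popular cell with probability at least $7/9-1/4$, independently of \eqref{eq:light}. Let $\mathcal E$ be the event that this and \eqref{eq:light} both hold. By Lemma~\ref{lem:typical}, $\Pr[\mathcal E\mid x]=\Omega(1)$ for $\lambda$-almost all $x$.

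Fix such an $x$ with $|S(x)|\le c_2\sqrt\lambda$, a set $I$ for which $\mathcal E$ holds, and a number $u$ with $|u|\le c_2\sqrt\lambda$. With probability $\Omega(\eps)$, $Z_Q(y)$ lies in the same cell as $Z_Q(x)$. Then $S(y)-u=Z_P(y)-u'$, where $u'$ does not depend on $y_P$ and
\[
|u'|\le2c_2\sqrt\lambda+\sigma/8+\sqrt\lambda/16\le\sigma/2.
\]
Lemma~\ref{lem:stein} now gives $\Pr[|S(y)-u|\le t]\gtrsim\eps t/\sqrt\lambda$. The first claim is the case $u=0$. For the second, take $u=w_ix_i$ and $t=|w_i|$, and use only sets $I$ that avoid $i$. This costs only $2\lambda$ of the probability of $\mathcal E$.
\end{proof}

\section{Algorithmic tools for LTFs}\label{sec:tools}

\subsection{Recognizing points near the hyperplane}

\begin{framed}
\noindent Subroutine \Test$(y,\delta)$

\smallskip\noindent
Draw $B\sim\cB(\delta)$ and let $u$ be $y$ resampled on $B$. \emph{Pass} if $f(u)\ne f(u^B)$.
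\end{framed}

Let $p_\delta(y)$ be the probability of passing.

\begin{lemma}\label{lem:test}
There is a constant $c_0\in(0,1/2]$ such that for all $t>0$ and $\delta\le1/2$, the following hold for $\delta$-almost all $y$.
\begin{enumerate}[label=(\alph*)]
\item If $\delta\psi(t)\ge1/c_0$ and $|S(y)|\le t$, then $p_\delta(y)\ge0.4$.
\item If $\delta\psi(t)\le c_0$ and $|S(y)|\ge t$, then $p_\delta(y)\le0.1$.
\item If $\delta\psi(t)\le c_0$, then $\Pr_{B\sim\cB(\delta)}[|S(y^B)-S(y)|\ge t]\le0.1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=Z_B(y)$ and $Z'=Z_B(u)$. The test passes exactly when $|S(y)-Z|<|Z'|$. For uniform $y$ and fixed $B$, the variables $Z,Z'$ are i.i.d.\ and symmetric. In case (a) the test passes whenever $|Z'|>|Z|+t$. This event has probability at least $1/2-\Pr[|Z'-Z|\le t]$, which is at least $0.45$ by Fact~\ref{fact:KR} at density $\delta/2$. The events in (b) and (c) both require $\max\{|Z|,|Z'|\}\ge t/2$. By (P3) this has probability at most $8c_0\le0.05$. Now apply Lemma~\ref{lem:typical} to these two events.
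\end{proof}

\subsection{Finding a pivotal variable}

\begin{framed}
\noindent Subroutine \Probe$(y,\delta)$
\begin{enumerate}
\item Independently draw $A\sim\cB(2^{14}\delta)$, sets $B,R_1,R_2\sim\cB(\delta)$, and uniform times $\tau_j\in(0,1]$ for $j\in B$. Let $u_0$ be $y^A$ resampled on $B$. Let $u_s$ be $u_0$ with the coordinates $\{j\in B:\tau_j\le s\}$ flipped.
\item Call an interval $(s,s']$ \emph{live} if $f(u_s^R)\ne f(u_{s'}^R)$ for every $R\in\{\emptyset,R_1,R_2\}$. Start with $(0,1]$, and stop if it is not live.
\item Repeat $D_\delta=\lceil\log_2(2+8\delta n)\rceil$ times: replace the current interval by its live half, and stop if neither half is live. (At most one half is live.)
\item If the final interval is $(s,s']$ and $(u_s,u_{s'})$ is an edge, report this edge.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:probe}
There is a constant $c_1\in(0,c_0]$ such that if $\delta\psi_i\le c_1$, the following holds for $\delta$-almost all $y$. If $i$ is pivotal at $y$, then \Probe$(y,\delta)$ reports an edge in direction $i$ with probability $\Omega(\delta)$.
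\end{lemma}

\begin{proof}
Condition on $i\in B$, which has probability $\delta$. Let $W=(B\cup R_1\cup R_2)\setminus\{i\}$ and $A'=A\setminus(W\cup\{i\})$. Every queried point $x=u_s^R$ satisfies
\begin{equation}\label{eq:perturb}
S(x)-w_ix_i=\big(S(y)-w_iy_i\big)+Y+\big(Z_W(x)-Z_W(y)\big),\qquad Y=-2Z_{A'}(y).
\end{equation}
Let $\xi=\max_{s,R}|Z_W(u_s^R)-Z_W(y)|$. Let $\mathcal E^\pm$ be the event that $\xi\le\pm Y\le|w_i|/2$ and that $\tau_i$ is the only time in its dyadic interval of length $2^{-D_\delta}$. We claim that $\Pr[\mathcal E^\pm]\ge0.01$ for uniform $y$.

First consider the sets and times. Since $\delta\le c_1$ is small, each coordinate other than $i$ lies in $A'$ with probability at least $2^{13}\delta$, and in $W$ with probability at most $3\delta$. So $A'$ can be coupled to contain $2^{11}$ disjoint sets that, together with $W$, form an exchangeable family. With probability at least $1/2$, at least half of them have norm at least $\|w_W\|$, and then $\|w_{A'}\|\ge32\|w_W\|$. By (P3), $\|w_{A'}\|\le|w_i|/16$ fails with probability $O(c_1)\le1/8$. The condition on $\tau_i$ fails with probability at most $\delta n2^{-D_\delta}\le1/8$. So all three conditions hold with probability at least $1/4$.

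Fix such sets and times. Each $u_0^R$ is uniform on $W$, and $Z_W(u_s^R)$ equals $Z_W(u_0^R)$ minus twice a partial sum of its terms. Doob's inequality gives $(\E\xi^2)^{1/2}\le16\|w_W\|$, so $\xi\le32\|w_W\|$ with probability at least $3/4$. Independently, $\|w_{A'}\|\le\pm Y\le8\|w_{A'}\|$ with probability at least $1/16$, by \eqref{eq:moments} and Chebyshev's inequality. This proves the claim.

The events $\mathcal E^\pm$ depend on $y$ only through $A'\cup W$, a random subset of $[n]\setminus\{i\}$ of density $\Theta(\delta)$. By Lemma~\ref{lem:typical}, both have conditional probability at least $0.005$ for $\delta$-almost all $y$. Suppose that $i$ is pivotal at $y$ and that $S(y)-w_iy_i\le0$; the other case is symmetric. On $\mathcal E^+$, the last two terms of \eqref{eq:perturb} sum to a number in $[0,|w_i|]$. Since $S$ never vanishes, $i$ is then pivotal at every queried point, and $f(x)=\sign(w_i)x_i$ there. The search therefore follows $\tau_i$ and ends at an edge in direction $i$.
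\end{proof}

\subsection{The cost of the two subroutines}

Define
\[
\eta(\delta)=\sum_j\frac1{\psi_j}\min\Big\{\delta\psi_j,\frac1{\delta\psi_j}\Big\}^{1/2}.
\]
By (P2), the coordinates with $2^{k-1}<\delta\psi_j\le2^k$ contribute $O(2^{-|k|/2})$. Hence $\eta(\delta)=O(1)$ for every $\delta$. The next lemma holds for \emph{every} $x$, and the case $\lambda=1/2$ covers a uniform $y$.

\begin{lemma}\label{lem:cost}
Let $x\in\cube$, $\lambda\le1/2$, and $y=x^{B_0}$ with $B_0\sim\cB(\lambda)$. Then \Test$(y,\delta)$ passes with probability $O(\sqrt{\delta/\lambda})$. Moreover \Probe$(y,\delta)$ makes $O(1+X)$ queries, where
\[
\E X\lesssim\sqrt{\delta/\lambda}\,\big(1+D_\delta\,\eta(\delta)\big).
\]
\end{lemma}

\begin{proof}
Let $X$ be the number of live dyadic intervals of length at least $2^{-D_\delta}$. Fix an interval $(s,s']$ of length $2^{-h}$. The points $u_s$ and $u_{s'}$ differ on a set $B'\sim\cB(\delta')$, where $\delta'=\delta2^{-h}$. Let $\sigma=\|w_{B'}\|$ and $V=\psi(\sigma)$. If $\sigma=0$, the interval is not live, and we set $V=\infty$.

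Let $\rho$ be the maximum of $\sigma$ and the three numbers $|Z_{B'}(u_s^R)|$. Because $B$ was resampled, each of these is the absolute value of a uniformly signed sum, so $\E[\rho^3\mid B']\lesssim\sigma^3$. The interval is live only if $|S(u_s^R)-Z_{B'}(u_s^R)|\le\rho$ for all three $R$. Condition on all the randomness except $B_0\setminus B'$, $R_1\setminus B'$ and $R_2\setminus B'$; this fixes $\rho$. Apply Fact~\ref{fact:KR} to these three sets in turn. Since $\psi^{[n]\setminus B'}(\rho)\ge\psi(\rho)-1$, the interval is live with probability $O(\phi(\psi(\rho)))$, where
\[
\phi(v)=(\lambda v)^{-1/2}\min\{1,(\delta v)^{-1}\}.
\]
By (P1), $\psi(\rho)\ge V\sigma^2/\rho^2$. So altogether $\Pr[\text{live}]\lesssim\E\,\phi(V)$. In the same way, using $B_0$ alone and $h=0$, \Test\ passes with probability $O(\E(\lambda V)^{-1/2})$.

We claim that for all $v>0$,
\begin{equation}\label{eq:tail}
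\Pr[V\le v]\le\delta'v\qquad\text{and}\qquad\Pr[V\le v]\le\delta'\,|\{j:\psi_j\le4v\}|+2(\delta'v)^2.
\end{equation}
Let $t=\inf\{t'>0:\psi(t')\le v\}$. If $t=0$, every nonzero weight has $\psi_j\le v$, and both bounds follow from (P2) and a union bound. Otherwise $\psi(t)=v$, and $V\le v$ means $\sigma\ge t$. The first bound is then (P3). For the second, suppose that $\sigma\ge t$. If some $j\in B'$ has $|w_j|\ge t/2$, then $\psi_j\le4v$. If not, the numbers $\alpha_j=\min\{w_j^2/t^2,1\}$, $j\in B'$, are below $1/4$ and sum to at least $1$. Then $\sum_{j\ne k\in B'}\alpha_j\alpha_k\ge3/4$, while this sum has expectation at most $(\delta'v)^2$. This proves \eqref{eq:tail}.

Integrating the first bound gives $\E V^{-1/2}\lesssim\sqrt{\delta'}$, which settles \Test. Integrating the second gives
\[
\E\,\phi(V)\lesssim\delta'\sum_j\phi(\psi_j/4)+\int_0^{1/\delta'}\delta'^2\,v\,\phi(v)\,dv\lesssim2^{-h}\sqrt{\delta/\lambda}\,\big(\eta(\delta)+2^{-h/2}\big).
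\]
Multiply by $2^h$ and sum over $0\le h\le D_\delta$.
\end{proof}

\section{Detailed description of the algorithm}\label{sec:algorithm}

\subsection{The algorithm}

By decreasing $\eps$ by a constant factor, we may assume that it is a power of two below any chosen absolute constant. We omit rounding where it is harmless. Set
\[
\Lambda=\log_2(2+\eps^2n),\quad K=\frac{32}{c_0c_1},\quad s_\delta=\frac{\sqrt{KC_0\delta/c_0}}{\eps},\quad\lambda_\delta=\Big(\frac{s_\delta}{c_2}\Big)^2,\quad b_{\max}=\frac{2C_0}{c_1\eps^2}.
\]
Thus $\lambda_\delta=\Theta(\delta/\eps^2)$. Let $\delta_0=\Theta(\eps^4)$ be the largest power of two with $\lambda_{\delta_0}\le c_2\eps^2$, and let $\delta_k=2^{-k}\delta_0$. A \emph{level} is a power of two in $[c_1/(2n),\eps]$. It is \emph{top} if it is at least $\delta_0$, and \emph{deep} otherwise. There are $O(\Lambda)$ deep levels. Below, $C_A$ and $C_B$ are large constants, and $C_B$ is chosen last.

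\begin{framed}
\noindent Subroutine \Sample$(\delta)$
\begin{itemize}
\item If $\delta$ is top, let $M=\lceil\delta^{-1/4}\rceil$ and repeat the following $M$ times. Draw a uniform point $z$ and $M$ independent points $z^B$ with $B\sim\cB(\sqrt\delta)$. Output these $M$ points if \Test$(z,K\sqrt\delta)$ passes.
\item If $\delta=\delta_k$ is deep, output $\sqrt{\lambda_\delta/\delta}$ independent points $x_k^B$ with $B\sim\cB(\lambda_\delta)$. Here $x_k$ is the anchor computed by the next procedure.
\end{itemize}
\end{framed}

\begin{framed}
\noindent Procedure \Anchors\ (run only if there are deep levels)

\smallskip\noindent
To \emph{select} $x_k$ from a list of points is to apply Fact~\ref{fact:select} to the coins \Test$(\cdot,K\delta_k)$.
\begin{enumerate}
\item Call \Sample$(\delta_0)$ a total of $C_A/\eps$ times, and select $x_0$ from the outputs. Stop if there are none.
\item For each deep level $\delta_k$, in the order $k=1,2,\dots$:
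\begin{enumerate}
\item For $j=1,\dots,k-1$, run \Test$(x_{k-j},K\delta_{k-j})$ a total of $C_Aj$ times. Stop at the first $j$ for which at least a fifth of the runs pass. If there is none, let $j=k$.
\item Draw $C_A2^{j/2}/\eps^2$ independent points $x_{k-j}^B$ with $B\sim\cB(\lambda_{\delta_{k-j}})$, and select $x_k$ from them.
\end{enumerate}
\end{enumerate}
\end{framed}

\begin{framed}
\noindent Procedure \Sweep$(b)$

\smallskip\noindent
Go through the levels $\delta\le1/b$ in decreasing order, and stop if a required anchor is missing. At each level call \Sample$(\delta)$ a total of $\lceil1/(\eps\sqrt b)\rceil$ times. For each output $y$ run \Test$(y,K\delta)$, and if it passes, run \Probe$(y,\delta)$ a total of $b$ times.
\end{framed}

\begin{framed}
\noindent Algorithm \texttt{Test-Halfspace}$(f,\eps)$

\smallskip\noindent
Each task below is abandoned when it exhausts its query budget.
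\begin{enumerate}
\item With budget $C_B\Lambda/\eps^2$, run \Probe$(y,\eps)$ on $1/\eps^2$ independent uniform points $y$.
\item With budget $C_B\Lambda/\eps^2$, run \Anchors.
\item For each power of two $b\in[1,b_{\max}]$, run \Sweep$(b)$ with budget
\[
C_B\Lambda\eps^{-2}\big(b^{-1/4}+(b/b_{\max})^{1/4}\big).
\]
\item Reject if some call to \Probe\ reported an anti-monotone edge. Otherwise accept.
\end{enumerate}
\end{framed}

The algorithm never rejects a monotone function, and the budgets sum to $O(\Lambda/\eps^2)$. It remains to show that it rejects an $\eps$-far $f$ with probability $\Omega(1)$, since a constant number of repetitions then proves Theorem~\ref{thm:main}. Fix such an $f$, and take $a$, $L$ and $U$ from Lemma~\ref{lem:structure}.

\subsection{Typical points and the idealized run}

For $i\in U$, let $\delta(i)$ and $b(i)$ be the powers of two such that
\[
c_1/2<\delta(i)\,\psi_i\le c_1\qquad\text{and}\qquad b(i)\delta(i)\le w_i^2<2b(i)\delta(i).
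\]
Then $b(i)=\Theta(m(|w_i|))$. Since $1/2\le\|w_L\|^2\le m(|w_i|)\le m(1)\le C_0/\eps^2$, we have $1\le b(i)\le b_{\max}$. Also $c_1/(2n)\le\delta(i)\le1/b(i)$. So either $\delta(i)>\eps$, or $\delta(i)$ is one of the levels of \Sweep$(b(i))$.

Let $\delta^*=\min_{i\in U}\delta(i)$. For real $\delta\ge\delta^*$, let $t_\delta$ be the largest $t$ with $\delta\psi(t)=c_1/8$. It is non-decreasing in $\delta$. Call $y$ \emph{$\delta$-near} if $|S(y)|\le t_\delta$. By (P1), $\psi(2|w_i|)\ge\psi_i/4$, so
\begin{equation}\label{eq:near}
2|w_i|\le t_\delta\qquad\text{whenever }\delta(i)\le\delta.
\end{equation}
For $\delta^*\le\delta\le\delta_0$ we also have
\begin{equation}\label{eq:scales}
\max\{a,\sqrt\delta\}\le t_\delta\le s_\delta=c_2\sqrt{\lambda_\delta}\le1/4\qquad\text{and}\qquad K\delta\,\psi(s_\delta)\le c_0.
\end{equation}
Indeed, $a\le t_\delta$ by \eqref{eq:near}, and if $\sqrt\delta\ge a$ then $\psi(\sqrt\delta)\ge\|w_L\|^2/\delta\ge1/(2\delta)$. The last inequality holds because $\psi(s_\delta)\le\psi(1)/s_\delta^2$, and it implies $t_\delta\le s_\delta$.

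Call a point \emph{typical for level $\delta\ge\delta^*$} if it satisfies the conclusions of all of the following:
\begin{itemize}
\item Lemma~\ref{lem:test}(a) for the pairs $(K\delta,2t_\delta)$ and $(K\sqrt\delta,2t_{\sqrt\delta})$ of density and scale;
\item Lemma~\ref{lem:test}(c) for $(\sqrt\delta,t_{\sqrt\delta})$;
\item Lemma~\ref{lem:probe} at density $\delta$, for each of the at most $1/\delta$ coordinates with $\delta\psi_i\le c_1$;
\item when $\delta\le\delta_0$, Lemma~\ref{lem:test}(b) for $(K\delta,s_\delta)$, and Lemma~\ref{lem:local} for $\lambda_\delta$.
\end{itemize}
The hypotheses of these lemmas hold by the choice of $K$ and by \eqref{eq:scales}. For the points of Step~1 of the algorithm we impose only the third condition, with $\delta=\eps$. All densities involved are $O(\sqrt\delta)$, so the fraction of atypical points is $O(\delta^{-1}e^{-\Omega(1/\sqrt\delta)})$.

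We analyze an \emph{idealized run}, which has no budgets. In it, \Anchors\ stops after level $\delta^*$, and is skipped if $\delta^*\ge\delta_0$. Likewise \Sweep$(b)$ stops after the smallest level $\delta(i)$ with $b(i)=b$, and is skipped if there is none. An \emph{accident} occurs if a point drawn for some level is atypical for that level. This refers to all points drawn in Step~1, in \Sample\ (including $z$ and the discarded points), and in \Anchors. The idealized run ends at the first accident. We say that it \emph{wins} if it has an accident or finds an anti-monotone edge.

\begin{lemma}\label{lem:accident}
The probability of an accident tends to $0$ as $\eps\to0$, uniformly in $n$ and $f$.
\end{lemma}

\begin{proof}
Say that a random list of points has \emph{density at most $\rho$} if, for every set $Y$, the expected number of its entries in $Y$ is at most $\rho|Y|/2^n$. Flipping independent random sets preserves such a bound. Step~1 and each top level $\delta$ draw $\delta^{-O(1)}$ uniformly distributed points.

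Let $\rho_k$ be the density of the list from which $x_k$ is selected. This list is contained in one that has $C_A2^{j/2}/\eps^2$ perturbations of $x_{k-j}$ for every $j\le k$. Hence $\rho_0\le\eps^{-O(1)}$ and $\rho_k\le\sum_jC_A2^{j/2}\eps^{-2}\rho_{k-j}$, which gives $\rho_k\le\eps^{-O(k+1)}$. The sweeps draw $\eps^{-O(1)}$ perturbations of $x_k$. So the points drawn for any level $\delta$ have density $\exp(O(\log^2(1/\delta)))$. Multiply by the fraction of atypical points and sum over the dyadic $\delta\le\eps$.
\end{proof}

\subsection{Key properties of \Sample\ and \Anchors}

\begin{lemma}\label{lem:sample}
Let $\delta\ge\delta^*$ be a top level, and let $\pi\colon\cube\to[0,1]$ vanish outside the $\delta$-near points. Mark each point $y$ that \Sample$(\delta)$ draws with probability $\pi(y)$, independently. With probability at least $1-\exp(-\Omega(\delta^{-1/2}\,\E\pi))$, the call outputs a marked point or has an accident.
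\end{lemma}

\begin{proof}
Consider one of the $M$ independent repetitions, with points $z,y_1,\dots,y_M$. Let $\mathcal W_l$ be the event that $y_l$ is marked and, in addition, $z$ passes its test or one of $z,y_l$ is atypical. We may view $y_l$ as uniform and $z$ as $y_l^B$. Suppose that $y_l$ is $\delta$-near and typical. Then $|S(z)|\le2t_{\sqrt\delta}$ with probability at least $0.9$. In that case $z$ is atypical or passes with probability at least $0.4$. Hence $\Pr[\mathcal W_l]\ge0.36\,\E\pi$.

Given $z$ and the result of its test, the events $\mathcal W_l$ are independent and have a common probability $p$. By Fact~\ref{fact:KR}, $p\lesssim(\sqrt\delta\,\psi(t_\delta))^{-1/2}=O(1/M)$. So their union has conditional probability $\Omega(Mp)$, and unconditional probability $\Omega(M\,\E\pi)$. The lemma follows since $M^2\ge\delta^{-1/2}$.
\end{proof}

Call $x_k$ \emph{sound} if $p_{K\delta_k}(x_k)\ge0.3$. An anchor that is never computed because of an accident also counts as sound. By Lemma~\ref{lem:test}(b), a typical $x_k$ with $p_{K\delta_k}(x_k)>0.1$ has $|S(x_k)|\le s_{\delta_k}$, so Lemma~\ref{lem:local} applies to it.

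\begin{lemma}\label{lem:anchors}
Suppose that $\delta^*<\delta_0$. In the idealized run, $x_0$ exists and is sound with probability at least $0.95$. Conditioned on this, each later anchor is sound with probability at least $0.95$ given the past, and \Anchors\ makes $O(\Lambda/\eps^2)$ queries in expectation.
\end{lemma}

\begin{proof}
A typical $\delta_k$-near point has $p_{K\delta_k}\ge0.4$. So if the list for $x_k$ contains such a point, the selection returns a sound anchor with probability at least $0.99$.

By Lemma~\ref{lem:structure}(c) and \eqref{eq:scales}, an $\Omega(\eps\sqrt{\delta_0})$ fraction of all points are $\delta_0$-near. Apply Lemma~\ref{lem:sample} to their indicator function. For large $C_A$, the first step of \Anchors\ finds a near point or has an accident with probability at least $0.99$. By Lemma~\ref{lem:cost} each $z$ passes with probability $O(\delta_0^{1/4})$. So this step makes $O(\eps^{-1}\delta_0^{-1/4})=O(\eps^{-2})$ queries in expectation.

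Now let $k\ge1$. For large $C_A$, the $j$th check in Step~2(a) errs with probability at most $0.01\cdot2^{-j}$. Here an error means stopping at an anchor of bias at most $0.1$, or passing over a sound one. Since $x_0$ is sound, with probability at least $0.99$ the chosen $x_{k-j}$ has bias above $0.1$. Lemma~\ref{lem:local} with $t=\max\{a,\sqrt{\delta_k}\}$ then shows that each point of Step~2(b) is $\delta_k$-near with probability
\[
\Omega\Big(\eps\sqrt{\delta_k/\lambda_{\delta_{k-j}}}\Big)=\Omega(\eps^22^{-j/2}).
\]
So the list contains a near point with probability at least $0.99$, and $x_k$ is sound with probability at least $0.97$.

The chosen $j$ exceeds $r$ only if each of $x_{k-1},\dots,x_{k-r}$ is unsound or is wrongly passed over. Each of the $2^r$ ways for this to happen has probability at most $0.05^r$. Hence $\E\,2^{j/2}=O(1)$, and each of the $O(\Lambda)$ deep levels costs $O(\eps^{-2})$ queries in expectation.
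\end{proof}

\subsection{Key properties of \Sweep}

\begin{lemma}\label{lem:sweep}
Let $G=\{i\in U:\delta(i)=\delta,\ b(i)=b\}$ for a level $\delta$, and let $\omega=\|w_G\|^2$. If $\delta$ is deep, assume that its anchor is sound and typical. Then the work of \Sweep$(b)$ at level $\delta$ wins with probability at least $1-e^{-\Omega(\omega)}$.
\end{lemma}

\begin{proof}
Let $k(y)$ count the coordinates of $G$ that are pivotal at $y$. Then $b\delta k(y)\le b\delta|G|\le\omega\le1$. If $k(y)>0$, then $y$ is $\delta$-near by \eqref{eq:near}. If $y$ is also typical, it passes \Test\ with probability at least $0.4$. By Lemma~\ref{lem:probe}, each of its $b$ probes then reports an anti-monotone edge with probability $\Omega(\delta k(y))$. So every output $y$ leads to a win with probability at least $\pi(y)=c\,b\delta k(y)$, for a small constant $c>0$.

If $\delta$ is top, take $y$ uniform and put $\lambda=1$. If $\delta$ is deep, take $y$ to be an output of \Sample\ and put $\lambda=\lambda_\delta$. By Lemma~\ref{lem:structure}(a) or Lemma~\ref{lem:local} respectively,
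\[
\E\,\pi(y)\gtrsim b\delta\sum_{i\in G}\frac{\eps|w_i|}{\sqrt\lambda}\gtrsim\eps\,\omega\sqrt{b\delta/\lambda}.
\]
Hence one call to \Sample\ fails to produce a win with probability at most $\exp(-\Omega(\eps\omega\sqrt b))$. For a top level this is Lemma~\ref{lem:sample}, and for a deep level it follows from independence. There are at least $1/(\eps\sqrt b)$ calls.
\end{proof}

\begin{lemma}\label{lem:sweepcost}
Let $\kappa_b=\log_2(2b_{\max}/b)$. For any anchors, the expected number of queries that \Sweep$(b)$ makes in the idealized run is $O\big(\Lambda\eps^{-2}(b^{-1/2}+\kappa_b^2\sqrt{b/b_{\max}})\big)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cost}, one call to \Sample$(\delta)$ and the processing of its outputs take
$O(g_\delta+b+bD_\delta\eta(\delta))$ queries in expectation. Here $g_\delta=\delta^{-1/4}$ at top levels and $g_\delta=1/\eps$ at deep levels, so $\sum_\delta g_\delta=O(\Lambda/\eps)$. Both $D_\delta$ and the number of levels visited are $O(\log(2+n/b))=O(\Lambda\kappa_b)$. There are $O(1/(\eps\sqrt b))$ calls per level. So it suffices to show that $\sum_\delta\eta(\delta)=O(\kappa_b)$.

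This sum runs over the dyadic $\delta\le\eps$ in $[\delta(i),1/b]$, for some $i\in U$ with $b(i)=b$. By summing geometric series, coordinate $j$ contributes at most a constant times
\[
\frac1{\psi_j}\min\big\{1,\ (\psi_j/b)^{1/2},\ (\psi_i/\psi_j)^{1/2}\big\}.
\]
The coordinates with $\psi_j\le b$ contribute $O(\eta(1/b))=O(1)$. Those with $|w_j|<|w_i|$ contribute $O(\eta(1/\psi_i))=O(1)$. Two groups remain.
\begin{itemize}
\item Suppose that $|w_j|>1$ and $\psi_j>b$. Then $\psi_j\le C_0/\eps^2$, so $\psi_j$ lies in one of $O(\kappa_b)$ dyadic ranges. Each range contributes $O(1)$ by (P2).
\item Suppose that $|w_i|\le|w_j|\le1$. Then $m(|w_j|)$ lies between $m(|w_i|)=\Theta(b)$ and $C_0/\eps^2$, so it too lies in one of $O(\kappa_b)$ dyadic ranges. The coordinates with $\mu/2<m(|w_j|)\le\mu$ have $\sum w_j^2\le\mu$, as one sees by evaluating $m$ at the heaviest of them. Since $1/\psi_j=w_j^2/m(|w_j|)$, they contribute $O(1)$.\qedhere
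\end{itemize}
\end{proof}

\subsection{Final analysis of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step~1 handles the coordinates $i\in U$ with $\delta(i)>\eps$. There are at most $1/\eps$ of them; let $\omega$ be their squared norm. By Lemmas~\ref{lem:probe} and~\ref{lem:structure}(a), each probe in this step wins with probability $\Omega(\eps\sum_i\Inf_i)=\Omega(\eps^2\omega)$, where we used $|w_i|\le1$. So the step wins with probability at least $1-e^{-\Omega(\omega)}$. By Lemma~\ref{lem:cost} its expected cost is $O(\eps^{-2}(1+\sqrt\eps\,D_\eps))=O(\Lambda/\eps^2)$.

By Lemma~\ref{lem:anchors} and Markov's inequality, the following holds with probability at least $0.8$: the anchor $x_0$ is sound if it is needed, and the coordinates whose level has an unsound anchor carry at most half of $\|w_U\|^2$. The other coordinates of $U$ then have squared norm at least $1/4$. Given the anchors, Step~1 and the different pairs $(\delta,b)$ use independent randomness. So Lemma~\ref{lem:sweep} shows that, with probability at least an absolute constant $c_3>0$, the idealized run wins and $x_0$ is sound if needed.

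By Lemma~\ref{lem:accident}, an accident has probability at most $c_3/4$ once $\eps$ is small. By Markov's inequality and Lemmas~\ref{lem:anchors} and~\ref{lem:sweepcost}, the probability that $x_0$ is sound if needed but some task exceeds its budget is
\[
O(1/C_B)\cdot\Big(1+\sum_b\big(b^{-1/4}+\kappa_b^2(b/b_{\max})^{1/4}\big)\Big)=O(1/C_B).
\]
This is at most $c_3/4$ for large $C_B$. So with probability at least $c_3/2$, the idealized run finds an anti-monotone edge within all budgets. In that event the actual algorithm, run with the same coins, finds the same edge.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

Symbols introduced in Sections~\ref{sec:structure}--\ref{sec:algorithm} are reused here with new meanings.

\subsection{The hard distributions}

Let $\kappa=C_1\eps^2$ for a large constant $C_1$, and take $\eps_0$ small enough that $\kappa$ is below a small constant. Put
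\[
J=\max\{1,\lfloor\tfrac12\log_2(\eps^2n)\rfloor\},\qquad\gamma=\kappa/J,\qquad\mathcal A=\{2^4,2^5,\dots,2^{J+3}\}.
\]
The largest element of $\mathcal A$ satisfies $A_{\max}^2\le256\,\eps^2n$. Writing $[r]$ for a point mass at $r$, define the probability measures
\[
\nu_0=[0]+\gamma\sum_{A\in\mathcal A}\frac{4[2A]-4[0]}{A^2},\qquad
\nu_1=[0]+\gamma\sum_{A\in\mathcal A}\frac{[3A]+6[A]+[-A]-8[0]}{A^2}.
\]
Both give mass at least $1/2$ to $0$. The distribution $\mathcal D_s$, for $s\in\{0,1\}$, draws $f(x)=\sign(w\cdot x)$ with
\[
w=z+u^{(1)}+u^{(2)}+u^{(3)}+u^{(4)}.
\]
Here $z\sim\nu_s^{\otimes n}$, the four \emph{pieces} $u^{(k)}$ are uniform in $[0,2]^n$, and all five are independent. Every function from $\mathcal D_0$ is monotone.

\begin{lemma}\label{lem:far}
With probability at least $0.95$, $f\sim\mathcal D_1$ is $\eps$-far from monotone.
\end{lemma}

\begin{proof}
Let $T=\{i:z_i<0\}$. This is the set of negative weights, and $|w_i|\ge|z_i|/2$ on it. The sum $\sum_{i\in T}z_i^2$ has mean $\kappa n$ and variance at most $A_{\max}^2\kappa n$. So for large $C_1$, $\|w_T\|^2\ge\kappa n/8$ with probability at least $0.99$. With probability at least $0.98$ we also have $n\le\|w_{[n]\setminus T}\|^2=O(n)$. Here the lower bound comes from the coordinates with $z_i=0$, and the upper bound is Markov's inequality.

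Let $t=\sqrt{\kappa n}/8$. Then $t<\|w_T\|/2$, and $\max_j|w_j|\le4A_{\max}\le t$ for large $C_1$. Lemma~\ref{lem:stein} gives $\Pr[|S-Z_T|\le t]\gtrsim\sqrt\kappa$. By \eqref{eq:moments} and \eqref{eq:dist} the distance to monotonicity is $\Omega(\sqrt{C_1}\,\eps)$, which exceeds $\eps$ for large $C_1$.
\end{proof}

\subsection{Transcripts and their information content}

Fix a deterministic algorithm that makes $q\le n$ queries. Along each path of its decision tree, choose orthonormal vectors $v_1,\dots,v_q$ so that $v_t$ depends only on the first $t-1$ answers and the $t$th query lies in the span of $v_1,\dots,v_t$.

Now fix $z$. The \emph{transcript} $\tau\in\R^{4q}$ lists the numbers $\tau^{(k)}_t=\langle v_t,u^{(k)}\rangle$, ordered first by $t$ and then by $k$. Every $\tau\in\R^{4q}$ determines the answers, and hence the matrix $V=V(\tau)$ with rows $v_t$, through $\sum_k\tau^{(k)}$ alone. The algorithm reaches a leaf with matrix $V$ exactly when $(Vu^{(k)})_k$ is a transcript of that leaf. So for any four independent pieces with densities, the transcript has density
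\begin{equation}\label{eq:product}
\prod_{k=1}^4\rho_{k,V(\tau)}(\tau^{(k)}),\qquad\text{where $\rho_{k,V}$ is the density of $Vu^{(k)}$.}
\end{equation}
Each prefix of the transcript has a density of the same product form, and each new entry changes only one factor.

Fix also a coordinate $i$. For $s\in\Z^4$, let $P_s$ be the density of the transcript when $s_k$ is added to $u_i^{(k)}$ for each $k$. Let $d_1,\dots,d_4$ be the unit vectors of $\Z^4$. If $\sum_ks'_k=0$, the map
\[
\Theta_{s'}\colon\ \tau^{(k)}\mapsto\tau^{(k)}+s'_k\,V(\tau)e_i\qquad(k=1,\dots,4)
\]
preserves $V$ and Lebesgue measure, and
\begin{equation}\label{eq:shift}
P_{s+s'}\circ\Theta_{s'}=P_s.
\end{equation}
Permuting the pieces is also a symmetry. Let $H(P,Q)=\|\sqrt P-\sqrt Q\|_2$, and define
\[
h_i(z)=H(P_{d_1-d_2},P_0).
\]

\begin{lemma}\label{lem:info}
For every $z$, $\sum_ih_i(z)^2=O(q)$.
\end{lemma}

\begin{proof}
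Write $u^{(k)}=c^{(k)}+\xi^{(k)}$, with $c^{(k)}$ uniform in $\{0,1\}^n$ and $\xi^{(k)}$ uniform in $[0,1]^n$. We first bound the mutual information $I(c;\tau)$. By \eqref{eq:product} and Fact~\ref{fact:ball}, the density of $\tau$ given $c$ is at most $2^{2q}$. Let $\tilde p$ be the density \eqref{eq:product} for Gaussian pieces $\mathcal N(\one,I_n)$. Then
\[
I(c;\tau)\le\E\ln\frac{2^{2q}}{\tilde p(\tau)}=O(q)+\frac12\sum_k\E\,\|V(\tau)(u^{(k)}-\one)\|^2.
\]
For a fixed $V$ and a standard Gaussian $g\in\R^q$, Hoeffding's lemma gives
\[
\E\,e^{\|V(u^{(k)}-\one)\|^2/4}=\E\,e^{\langle V^{\top}g,\,u^{(k)}-\one\rangle/\sqrt2}\le\E\,e^{\|g\|^2/4}=2^{q/2}.
\]
Since $V(\tau)$ takes at most $2^q$ values, it follows that $I(c;\tau)=O(q)$. The vectors $c_i=(c_i^{(k)})_k$ are independent, so $\sum_iI(c_i;\tau)=O(q)$.

It remains to show that $h_i(z)^2\lesssim I(c_i;\tau)$. For $r\in\Z^4$, let $Q_r$ be the density of the transcript when $c_i$ is set to $r$. Then $P_s$ is the average of $Q_{r+s}$ over $r\in\{0,1\}^4$, and \eqref{eq:shift} holds for $Q$ as well. Let $h=\max_{r\in\{0,1\}^4}H(Q_r,P_0)$. Since $H^2$ is at most the Kullback--Leibler divergence, $h^2\le16\,I(c_i;\tau)$.

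If $r\in\Z^4$ has coordinate sum in $\{0,1,2,3\}$, a zero-sum shift moves both $r$ and $r+d_k$ into $\{0,1\}^4$. So $H(Q_r,Q_{r+d_k})\le2h$. Now let $r\in\{0,1\}^4$. We can go from $r$ to $r+d_1-d_2$ in two such steps: through $r+d_1$ if $r$ is not all ones, and through $r-d_2$ otherwise. Hence $H(Q_{r+d_1-d_2},Q_r)\le4h$. By the joint convexity of $H^2$, $h_i(z)\le4h$.
\end{proof}

\subsection{The effect of spikes on one coordinate}

Assume now that $z_i=0$. Let $\Phi(r)$ be the acceptance probability when $z_i$ is replaced by $r$. The acceptance probability under $P_s$ is then $\Phi(\sum_ks_k)$. Define
\[
\Delta_A=\Phi(3A)-4\Phi(2A)+6\Phi(A)-4\Phi(0)+\Phi(-A),\qquad\mathrm D(P,Q)=\int\frac{(P-Q)^4}{(P+Q)^3}.
\]
The integrand of $\mathrm D$ is convex and homogeneous of degree one. So $\mathrm D$ is an $f$-divergence and satisfies the data-processing inequality.

\begin{lemma}\label{lem:fourth}
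$|\Delta_A|\lesssim\mathrm D(P_{A(d_1-d_2)},P_0)$.
\end{lemma}

\begin{proof}
Draw $b\in\{-1,1\}^4$ uniformly, and draw the transcript from $P_s$ with $s=-Ad_1+A\sum_{k:b_k=1}d_k$. Then $\Delta_A=16\,\E[\one\{\text{accept}\}\,b_1b_2b_3b_4]$. By \eqref{eq:product}, the $b_k$ are independent given any prefix of the transcript, and each new entry changes at most one of their conditional means.

Reveal the entries until some conditional mean exceeds $1/2$ in absolute value, or until the transcript ends. Let $\mu_1,\dots,\mu_4$ be the means at that time, and let $M=\max_k|\mu_k|$. At most one $|\mu_k|$ exceeds $1/2$. Whether or not we stopped early, $|\E[b_1b_2b_3b_4\mid\tau]|\le16M^4$. Therefore $|\Delta_A|\le256\,\E M^4$.

Let $\ell=\max_k\mu_k-\min_k\mu_k$. If $\ell\le M/2$, the $\mu_k$ have a common sign and $\prod_k\mu_k\ge M^4/8$. Otherwise $M^4\le16\ell^4$ and $\prod_k\mu_k\ge-M^4$. In both cases
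\[
M^4\le8\prod_k\mu_k+144\,\ell^4.
\]
Since $\E\prod_k\mu_k=\E\prod_kb_k=0$, we get $\E M^4\le144\,\E\ell^4$.

Condition on $b_j$ being the only entry equal to $1$. Then $s=A(d_j-d_1)$. Relative to its unconditional law, the stopped transcript now has density $p_j=(1+\mu_j)\prod_{l\ne j}(1-\mu_l)\le16$. If $\mu_j$ is the largest mean and $\mu_k$ the smallest, with $j\ne k$, then the other two means are at most $1/2$, and
\[
p_j-p_k=2(\mu_j-\mu_k)\prod_{l\ne j,k}(1-\mu_l)\ge\ell/2.
\]
Thus $\ell^4\lesssim\sum_{j<k}(p_j-p_k)^4/(p_j+p_k)^3$. By data processing,
\[
\E\ell^4\lesssim\sum_{j<k}\mathrm D(P_{A(d_j-d_1)},P_{A(d_k-d_1)}).
\]
By \eqref{eq:shift} and symmetry, each term equals $\mathrm D(P_{A(d_1-d_2)},P_0)$.
\end{proof}

The next lemma sums over all spike sizes with no loss. It is the source of the factor $J$.

\begin{lemma}\label{lem:allscales}
$\sum_{A\in\mathcal A}A^{-2}\,\mathrm D(P_{A(d_1-d_2)},P_0)\lesssim h_i(z)^2$.
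\end{lemma}

\begin{proof}
Let $\phi_r=\sqrt{P_{r(d_1-d_2)}}$ and $\Theta=\Theta_{d_2-d_1}$, so that $\phi_r=\phi_0\circ\Theta^r$. Let $g=\phi_1-\phi_0$. By telescoping, $|\phi_A-\phi_0|\le Ag^*$, where $\|g^*\|_2\le2h_i(z)$ by Fact~\ref{fact:wiener}. Swapping the first two pieces and then shifting exchanges $\phi_0$ and $\phi_A$. So the region $\phi_0\ge\phi_A$ carries at least half of the integral defining $\mathrm D$, and
\[
\mathrm D(P_{A(d_1-d_2)},P_0)\le32\int_{\phi_0\ge\phi_A}\frac{(\phi_0-\phi_A)^4}{\phi_0^2}\le32\int\min\Big\{\frac{(Ag^*)^4}{\phi_0^2},\ \phi_0^2\Big\}.
\]
Multiply by $A^{-2}$ and sum inside the integral. At each point the terms decay geometrically on both sides of $A=\phi_0/g^*$, so their sum is $O((g^*)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $F(s)$ be the acceptance probability of the algorithm when the coordinates of $z$ are drawn independently from $\nu_s=(1-s)\nu_0+s\nu_1$. Differentiating one coordinate at a time,
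\[
F'(s)=\gamma\sum_i\E\Big[\sum_{A\in\mathcal A}A^{-2}\Delta_A\ \Big|\ z_i=0\Big],
\]
where $\Delta_A$ refers to the coordinate $i$ and the vector $z$. Since $\Pr[z_i=0]\ge1/2$, Lemmas~\ref{lem:fourth}, \ref{lem:allscales} and~\ref{lem:info} give
\[
|F'(s)|\lesssim\gamma\,\E\sum_ih_i(z)^2\lesssim\gamma q.
\]
Given a tester, Lemma~\ref{lem:far} lets us fix its coins so that $F(0)-F(1)\ge1/4$. Hence it makes more than $n$ queries, or $\Omega(1/\gamma)$ queries. Both quantities are $\Omega(\log(2+\eps^2n)/\eps^2)$.
\end{proof}

\section{Testing at smaller distances}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The $\Omega(n)$ bound follows from Theorem~\ref{thm:lower} at distance $n^{-1/2}$, and is trivial for bounded $n$. For the $\Omega(1/\eps)$ bound, let $k$ be the largest integer with $2^{-k}>\eps$. Consider the conjunction of $\neg x_1$ with random literals of $x_2,\dots,x_k$. It is an LTF at distance $2^{-k}$ from monotone. Each query distinguishes it from the constant $-1$ with probability at most $2^{1-k}$.

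The algorithm keeps a set $T$, initially $[n]$. To \emph{resolve} two points that differ only inside $T$ and have different values, it bisects between them to find a bichromatic edge. It rejects if this edge is anti-monotone, and otherwise deletes its direction from $T$. The algorithm performs $C\log(1/\eps)/\eps$ trials, for a large constant $C$, and then accepts. In a trial it draws a uniform $x$ and resamples it on $T$. If the two values differ, it performs the following \emph{round}.
\begin{enumerate}
\item Resolve the pair, obtaining an edge $(u,v)$ in some direction $j$.
\item Repeatedly draw a uniform $B\subseteq T$. If $f(u^B)\ne f(u)$ or $f(v^B)\ne f(v)$, resolve one such pair. End the round after $\lceil\log_2(20n)\rceil$ consecutive draws with nothing to resolve.
\end{enumerate}
At most $n$ pairs are resolved, so all rounds together take $O(n\log n)$ queries.

Let $f$ be $\eps$-far from monotone, let $T_0$ be the set of its negative weights, and let $\sigma=\|w_{T_0}\|$. Until the algorithm rejects, $T\supseteq T_0$. The probability that resampling on $T$ changes $f$ is non-decreasing in $T$. For $T=T_0$ it is $\E[2p(1-p)]\ge\E\min\{p,1-p\}\ge\eps$, where $p$ is the probability that $f=1$ given the bits outside $T_0$. So each trial starts a round with probability at least $\eps$. It therefore suffices to show that, with probability at least $0.95$, only $O(\log(1/\eps))$ rounds end without rejection.

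A draw has nothing to resolve only if $S(u^B)-S(u)$ lies in a certain open interval of length $2|w_j|$. This has probability at most $1/2$ if $T$ contains a weight of magnitude at least $|w_j|$. By Fact~\ref{fact:KR}, the same holds if it contains no such weight but $\|w_T\|>C_2|w_j|$, for a suitable constant $C_2$. There are at most $n$ streaks of draws. So with probability at least $0.95$, every completed round ends with $\|w_T\|\le C_2|w_j|$.

Assume this. Let $j_k$ be the direction found in round $k$, and let $\sigma_k$ be $\|w_T\|$ at the end of that round. Then
\[
\sigma\le\sigma_k\le C_2|w_{j_k}|\le C_2\sigma_{k-1}\qquad\text{and}\qquad\sigma_{k-1}^2\ge\sigma_k^2+w_{j_k}^2\ge(1+C_2^{-2})\sigma_k^2.
\]
So after $O(r)$ completed rounds there are $r$ positive weights, all at least $\sigma/C_2$, each at most a third of the previous one. Their $2^r$ signed sums are pairwise at least $\sigma/C_2$ apart. By \eqref{eq:dist},
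\[
\eps\le2^{-r}\,\E\big[1+2C_2|Z_{T_0}|/\sigma\big]=O(2^{-r}),
\]
and hence $r=O(\log(1/\eps))$.
\end{proof}

\end{document}
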